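\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{\vspace{-\baselineskip}\sffamily\bfseries A short proof of 100\% non-vanishing over $\FF_q(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

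\begin{document}
\maketitle

\begin{abstract}
Koymans, Pagano and Shusterman proved that for $q \equiv 1 \bmod 8$ and odd $n$, the proportion of squarefree $D \in \FF_q[T]$ of degree $n$ with $L(\tfrac12, \chi_D) = 0$ is $O(n^{-c})$, uniformly in $q$. We give a short proof, with $c = 1/64$.
\end{abstract}

\section{Introduction}
A conjecture of Chowla \cite{Cho65} predicts that no quadratic Dirichlet $L$-function vanishes at $s = \frac12$. Soundararajan \cite{Sou00} confirmed this for at least $7/8$ of the characters $\chi_{8d}$ with $d$ positive, odd and squarefree.

Over a finite field $\FF_q$ of odd order, one attaches to a squarefree $D \in \FF_q[T]$ the function
\[
L(s, \chi_D) = \sum_{f \text{ monic}} \left(\frac{D}{f}\right) q^{-s \deg f}.
\]
Li \cite{Li18} found infinitely many $D$ for which it vanishes at $\frac12$, so the question becomes whether such $D$ have density zero. Koymans, Pagano and Shusterman \cite[Theorem 1.1]{KPS} showed that they do for $q \equiv 1 \bmod 8$ and odd degree, saving a power of the degree. We give a short proof of their theorem, with an explicit exponent.

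\begin{theorem}
\label{tMain}
There is an absolute constant $C > 0$ such that, for every prime power $q \equiv 1 \bmod 8$ and every odd $n \geq 1$,
\[
\#\left\{D \in \FF_q[T] : \deg D = n, \ D \textup{ squarefree}, \ L(\tfrac12, \chi_D) = 0\right\} \leq \frac{C q^{n + 1}}{n^{1/64}}.
\]
\end{theorem}

At least $q^{n + 1}/2$ polynomials of degree $n$ are squarefree, so we get the following.

\begin{corollary}
For $q \equiv 1 \bmod 8$, the proportion of squarefree $D$ of degree $n$ with $L(\frac12, \chi_D) \neq 0$ tends to $1$ as $n \to \infty$ through odd values.
\end{corollary}

\subsection{Comparison with the literature}
For fixed $q$, Bui and Florea \cite{BF18} obtained a non-vanishing proportion above $94.27\%$. Ellenberg, Li and Shusterman \cite{ELS} obtained a proportion that approaches $1$ as the field grows.

The proof in \cite{KPS} extends the $2$-adic method of Smith \cite{Smi}. It studies a sequence of symmetric Artin pairings and shows that their diagonal values oscillate. This takes two kinds of expansion maps, R\'edei reciprocity, reflection principles, quartic spin symbols, several rounds of repeated Cauchy--Schwarz and a large sieve.

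The closest work to ours is that of Shen \cite{Shen}. He observed that a central zero has even multiplicity, so that off-diagonal values of the pairings suffice and the spin symbols can be avoided. He obtains the saving $n^{-1/2000}$ over every global function field of odd characteristic, with a constant depending on the field. We use his observation, but we do not reprove his more general theorem. His argument keeps the Artin pairings, which are defined only where certain lifting conditions hold. He handles these conditions with an interpolation argument, a partition by Frobenius values and two rounds of repeated Cauchy--Schwarz, and finishes with a bilinear sieve over multiquadratic fields.

The proof below has no Artin pairings, expansion maps or sieve, and it uses no reciprocity law beyond the quadratic one. It needs one round of repeated Cauchy--Schwarz followed by the Weil bound. No result of \cite{KPS, Shen, Smi} is assumed.

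\subsection{Method of proof}
To a monic $D$ with $r$ prime factors we attach an $r \times r$ matrix $M$ over $\Z_2$ that lifts a R\'edei matrix $R$ of Legendre symbols. Up to a constant twist, a central zero forces $\ker M$ to have rank at least $2$. The congruence $M\bv \equiv 0 \bmod 2^k$ then has $\gg 4^k$ primitive solutions. We show that, away from a small set of $D$, it has only $O(2^k)$ of them on average, for $k$ up to a constant multiple of $r$. Markov's inequality then gives the theorem.

We count solutions with additive characters, which leads to averages of
\[
e(\bw \cdot M\bv/2^k)
\]
over the prime factors of $D$. The first simplification is that $M$ is defined for every $D$, and the lifting condition $M\bv \equiv 0 \bmod 2^{k - 1}$ is absorbed by changing $\bw$ by an even vector. The phase is a sum of terms that each involve at most $k + 1$ primes. For a suitable set of $k + 1$ primes only one term involves all of them, and Cauchy--Schwarz removes the rest. What remains is a function of mean zero on a finite $2$-group, evaluated at an element that records the Frobenius of one prime.

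This function is not a class function, so its value depends on the choice of a place above the prime. The second simplification is to choose that place at random. The Weil bound then applies directly, and no splitting conditions have to be arranged.

Several ingredients come from earlier work. The reformulation through $2$-adic cocycles, the grids and the use of nested commutators follow \cite{KPS}, and grids and generic kernel vectors go back to \cite{Smi}. Our estimate for $R$ is a variant of the one in \cite[Section 7.3]{KPS}, in the tradition of \cite{HB, FK}. Repeated Cauchy--Schwarz was applied to such problems in \cite{KS, KPS}. Cocycles prescribed on free generators, and the divisibility of their iterated differences (compare Lemma \ref{lExpand}), also appear in \cite[Section 1.7]{Shen}. The matrix $M$ is an analogue of the Fox colouring matrix of a link, and Morishita \cite{Mor} has described class groups by matrices of this kind. Excluding rank two by a first moment is familiar from Selmer groups of elliptic curves, see \cite{PR}.

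\subsection{Layout of the paper}
Section \ref{sPrelim} lists the classical facts that we assume and constructs $M$. Section \ref{sGrid} arranges the polynomials in grids, proves equidistribution of Frobenius elements and studies $R$. Section \ref{sCS} bounds the exponential sums and proves Theorem \ref{tMain}.

\section{Preliminaries}
\label{sPrelim}
\subsection{Notation}
Throughout, $q \equiv 1 \bmod 8$ and $n$ is odd. All implied constants are absolute. By enlarging $C$ we may assume that $n$ exceeds any given absolute constant. We use the following conventions:
\begin{itemize}
\item a \emph{prime} is a monic irreducible element of $\FF_q[T]$, and $[r] := \{1, \dots, r\}$;
\item $\alpha \in \Z_2$ is the square root of $q$ with $\alpha \equiv 3 \bmod 4$;
\item $e$ is the character of $\Q_2/\Z_2$ with $e(t) = \exp(2\pi i t)$ for $t \in \Z[\frac12]$;
\item $\Omega$ is the maximal pro-$2$ extension of $\Fbar(T)$, which is Galois over $\FF_q(T)$, and we put $\Pi := \Gal(\Omega/\Fbar(T))$;
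\item for finite $B \subset \Fbar$, the group $\Pi_B$ is the largest quotient of $\Pi$ unramified outside $B \cup \{\infty\}$;
\item for monic squarefree $D$, the character $\kappa_D \colon \Pi \to \{\pm 1\}$ is given by $\kappa_D(g) = g(\sqrt{D})/\sqrt{D}$;
\item $F \in \Gal(\Omega/\FF_q(T))$ is a fixed element that acts on $\Fbar$ by $a \mapsto a^q$ and fixes $\sqrt{P}$ for every prime $P$. It exists because the primes stay independent modulo squares in $\Fbar(T)$.
\end{itemize}

\subsection{Basic facts}
The number of $a \in \Fbar$ of degree $d$ over $\FF_q$ lies between $q^d - 2q^{d/2} \geq q^d/3$ and $q^d$. Distinct primes satisfy $(P/P') = (P'/P)$, as $q \equiv 1 \bmod 4$; see \cite[Chapters 2 and 3]{Ros}. We assume four more classical facts.

\begin{enumerate}
\item[(F1)] \emph{Tame ramification} \cite[Theorem 7.5.3]{NSW}. Inertia groups in $\Pi$ are procyclic. Let $a \in \Fbar$ have degree $d$, and let $\sigma$ topologically generate the inertia group of a place of $\Omega$ above $T = a$. We call $\sigma$ an \emph{inertia generator at $a$}. A Frobenius element $\phi \in \Gal(\Omega/\FF_q(T))$ of this place acts on $\Fbar$ as $F^d$ does, and $\phi\sigma\phi^{-1} = \sigma^{q^d}$.

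\item[(F2)] \emph{Freeness} \cite[Expos\'e XIII, Corollaire 2.12]{SGA1}. If one picks an inertia generator at each $a \in B$, then $\Pi_B$ is the free pro-$2$ group on these elements. (The reference gives this for one choice. Any other choice has the same image in the Frattini quotient, so it is also a free basis.)

\item[(F3)] \emph{Jacobians} \cite{Mil, Tate}. Let $D$ be squarefree of degree $n$, and let $V_D$ be the rational $2$-adic Tate module of the Jacobian of $y^2 = D(T)$. It has dimension $n - 1$. Frobenius acts on it by a semisimple map $\Phi$, and
\[
L(s, \chi_D) = \det(1 - q^{-s}\Phi) \in \Z[q^{-s}].
\]
The Weil pairing on $V_D$ is alternating and non-degenerate, with $\langle \Phi u, \Phi u' \rangle = q\langle u, u' \rangle$. Multiplying $D$ by a non-square constant negates the eigenvalues of $\Phi$. For monic $D$, the dual $V_D^\vee$ is the space of everywhere unramified continuous homomorphisms $\psi \colon \ker\kappa_D \to \Q_2$, and $\psi \circ \Phi$ is the map $g \mapsto \psi(FgF^{-1})$.

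\item[(F4)] \emph{The Weil bound} \cite{Weil}, \cite[Chapters 2 and 3]{Katz}. Let $U$ be a continuous finite-dimensional complex representation of $\Gal(\Omega/\FF_{q^d}(T))$. Suppose that $U|_\Pi$ factors through $\Pi_B$ and has no non-zero invariant vector. Then
\[
\Big|\sum_{a \in \FF_{q^d} \setminus B} \tr U(\mathrm{Frob}_{T = a})\Big| \leq |B| \, q^{d/2} \dim U.
\]
(Let $B' \subseteq B$ be the set of finite points where $U$ ramifies. As $U$ is tame, its $L$-function on $\mathbb{A}^1 \setminus B'$ is a polynomial of degree $(|B'| - 1)\dim U$, with inverse roots of modulus at most $q^{d/2}$. The points of $B \setminus B'$ are bounded trivially.)
\end{enumerate}

\subsection{The matrix}
For every $a \in \Fbar$, fix a pair $(\sigma_a, \phi_a)$ as in (F1).

\begin{mydef}
A \emph{marked prime} of degree $d$ is a pair $x = (a, \gamma)$, where $a \in \Fbar$ has degree $d$ and $\gamma \in \Pi$. These pairs form a probability space $\mathcal{X}_d$, with $a$ uniform and $\gamma$ independent and Haar distributed. We write $P_x$ for the minimal polynomial of $a$, and put
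\[
\sigma_x := \gamma\sigma_a\gamma^{-1} \in \Pi, \qquad g_x := \gamma\phi_a\gamma^{-1}F^{-d} \in \Pi.
\]
\end{mydef}

By (F1) and the choice of $F$, we have
\begin{equation}
\label{eLocal}
g_x (F^d\sigma_xF^{-d}) g_x^{-1} = \sigma_x^{q^d}, \qquad \kappa_P(g_x) = \left(\frac{P}{P_x}\right) \text{ for primes } P \neq P_x.
\end{equation}

Let $\mathcal{A}$ be the pro-$2$ group of maps $t \mapsto \pm t + 2b$ from $\Z_2$ to itself, with $b \in \Z_2$. It contains the reflections $\tau_c(t) := 2c - t$ for $c \in \Z_2$, and $\delta\tau_c\delta^{-1} = \tau_{\delta(c)}$ for all $\delta \in \mathcal{A}$.

Now let $x = (x_1, \dots, x_r)$ be a tuple of marked primes $x_i = (a_i, \gamma_i)$ of degrees $d_i$. Abbreviate $P_{x_i}, \sigma_{x_i}, g_{x_i}$ to $P_i, \sigma_i, g_i$. We assume that $D_x := P_1 \cdots P_r$ is squarefree of degree $n$. For $I \subseteq [r]$, let $B_I$ be the set of roots of $\prod_{i \in I} P_i$. The element
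\[
\sigma_{i, j} := F^j\sigma_iF^{-j}
\]
is an inertia generator at $a_i^{q^j}$. Given $\bv \in \Z_2^r$, there is by (F2) a unique continuous homomorphism $\rho_I \colon \Pi \to \mathcal{A}$ that factors through $\Pi_{B_I}$ and satisfies
\begin{equation}
\label{eRho}
\rho_I(\sigma_{i, j}) = \tau_{\alpha^jv_i} \qquad (i \in I, \ 0 \leq j < d_i).
\end{equation}
It kills $\sigma_{i, j}$ for $i \notin I$. For fixed $\bv$, it depends only on the $x_i$ with $i \in I$.

Put $\rho := \rho_{[r]}$. Then $\rho(g)(t) = \kappa_{D_x}(g)t + 2b(g)$, where $b(g) \in \Z_2$ is linear in $\bv$. So the following definition makes sense.

\begin{mydef}
Let $M = M(x)$ be the $r \times r$ matrix over $\Z_2$ with
\begin{equation}
\label{eM}
2(M\bv)_i = \rho(g_i)(\alpha^{d_i}v_i) - v_i \qquad (\bv \in \Z_2^r, \ i \in [r]),
\end{equation}
and let $R = R(x)$ be its reduction modulo $2$.
\end{mydef}

Each $\Pi_B$ has only finitely many continuous homomorphisms to a given finite group. Hence $\rho_I$ and $M$ are locally constant in $x$ modulo any power of $2$, and all functions averaged below are measurable.

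\begin{lemma}
\label{lRedei}
The matrix $R$ is symmetric. We have $(-1)^{R_{ij}} = (P_j/P_i)$ for $i \neq j$, and
\begin{equation}
\label{eRedei}
(R\bv)_i = d_iv_i + \sum_{j \neq i} R_{ij}(v_i + v_j) \qquad (\bv \in \FF_2^r).
\end{equation}
\end{lemma}

\begin{proof}
A reflection $\tau_c$ preserves parity, and $\tau_c(t) \equiv t + 2(c + t) \bmod 4$. Therefore
\[
\rho(g)(t) \equiv t + 2\sum_{j : \, \kappa_{P_j}(g) = -1} (v_j + t) \bmod 4,
\]
first for words $g$ in the generators of \eqref{eRho} and then for all $g$ by continuity. Take $g = g_i$ and $t = \alpha^{d_i}v_i \equiv v_i + 2d_iv_i \bmod 4$, and use \eqref{eLocal}. Symmetry is quadratic reciprocity.
\end{proof}

The next lemma says that interactions between many primes are $2$-adically small.

\begin{lemma}
\label{lExpand}
For $g \in \Pi$, $t \in \Z_2$ and $I \subseteq [r]$, put $\Delta_I(g, t) := \sum_{K \subseteq I} (-1)^{|I \setminus K|}\rho_K(g)(t)$. Then
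\[
\rho(g)(t) = \sum_{I \subseteq [r]} \Delta_I(g, t), \qquad \Delta_I(g, t) \equiv 0 \bmod 2^{|I|}.
\]
\end{lemma}

\begin{proof}
The identity is inclusion--exclusion. For the congruence we may assume, by continuity, that $g$ is a word in the $\sigma_{i, j}^{\pm 1}$ with $i \in [r]$ and $0 \leq j < d_i$. Under $\rho_K$, such a letter acts by
\[
t \mapsto t + z_i(\alpha^jv_i - t), \qquad \text{where } z_i = 2 \cdot \mathbf{1}_{i \in K}.
\]
So $\rho_K(g)(t)$ is the value at $(z_1, \dots, z_r)$ of a polynomial over $\Z_2$ that does not depend on $K$. The alternating sum kills each monomial that omits some $z_i$ with $i \in I$. The other monomials have degree at least $|I|$, so their values are divisible by $2^{|I|}$.
\end{proof}

\subsection{Reinterpretation of vanishing}
Let $\mathcal{Z}$ be the set of monic squarefree $D$ of degree $n$ for which $\alpha$ is an eigenvalue of $\Phi$ on $V_D$. The first step in the proof of part $(b)$ below is Shen's observation.

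\begin{proposition}
\label{pVanish}
$(a)$ At most $2q|\mathcal{Z}|$ squarefree $D$ of degree $n$ have $L(\frac12, \chi_D) = 0$.

$(b)$ If $D_x \in \mathcal{Z}$, then the kernel of $M(x)$ on $\Z_2^r$ has rank at least $2$.
\end{proposition}

\begin{proof}
$(a)$ If $L(\frac12, \chi_D) = 0$, then the characteristic polynomial of $\Phi$ shares a factor over $\Q$ with $X^2 - q$. So $\alpha$ or $-\alpha$ is an eigenvalue, and this remains true after we scale $D$ to be monic. For a non-square $\epsilon \in \FF_q$, the map $D(T) \mapsto \epsilon^{-n}D(\epsilon T)$ permutes the monic squarefree polynomials of degree $n$. It negates the eigenvalues, because $n$ is odd. Hence $-\alpha$ occurs for exactly $|\mathcal{Z}|$ monic $D$, and $(a)$ follows.

$(b)$ Write $D = D_x$. If $\Phi u = \alpha u$, then $\langle u, \Phi u' \rangle = (q/\alpha)\langle u, u' \rangle = \alpha\langle u, u' \rangle$ for all $u'$. So $\ker(\Phi - \alpha)$ is orthogonal to $\operatorname{im}(\Phi - \alpha)$, which is a complement to it by semisimplicity. The Weil pairing is thus non-degenerate on $\ker(\Phi - \alpha)$, and this space has dimension at least $2$.

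Let $H$ be the space of continuous maps $b \colon \Pi_{B_{[r]}} \to \Q_2$ with $b(gg') = b(g) + \kappa_D(g)b(g')$. By (F2) it has dimension $n$. If $\kappa_D(g) = -1$, then $b(g^2) = 0$. Since $\kappa_D$ ramifies at every point of $B_{[r]} \cup \{\infty\}$, the inertia groups of $\ker\kappa_D$ above these points are generated by such squares. Restriction to $\ker\kappa_D$ therefore gives a map $H \to V_D^\vee$. Its kernel is spanned by $1 - \kappa_D$, so it is onto by counting dimensions.

The operator $b \mapsto b(F \cdot F^{-1})$ on $H$ fixes $1 - \kappa_D$ and induces the transpose of $\Phi$ on $V_D^\vee$. As $\alpha \neq 1$, its $\alpha$-eigenspace has dimension at least $2$. By compactness, this eigenspace is spanned by its $\Z_2$-valued elements. Let $b$ be one of them and put $v_i := b(\sigma_i)$. Then $b(\sigma_{i, j}) = \alpha^jv_i$ for all $j \geq 0$. So $\bv$ determines $b$, the homomorphism attached to $\bv$ is $\rho(g)(t) = \kappa_D(g)t + 2b(g)$, and $\rho$ satisfies \eqref{eRho} for $j = d_i$ as well. Applying $\rho$ to \eqref{eLocal} gives
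\[
\rho(g_i) \, \tau_{\alpha^{d_i}v_i} \, \rho(g_i)^{-1} = \tau_{v_i}.
\]
This says that $\rho(g_i)(\alpha^{d_i}v_i) = v_i$ for all $i$, that is, $M\bv = 0$.
\end{proof}

\section{Gridding}
\label{sGrid}
\subsection{Prime divisors}
Put $N := n^{1/3}$ and $\lambda := 19/20$. A prime is \emph{large} if its degree exceeds $N$, and \emph{small} otherwise. In this subsection $D$ and $D'$ are monic and squarefree. We write $r(D)$ for the number of prime factors of $D$, and $\ell(D)$ for the number of large ones.

\begin{mydef}
We call $D = P_1 \cdots P_r$ of degree $n$ \emph{admissible} if $r \leq 3\log_2 n$ and its large prime factors have distinct degrees. Group the admissible $D$ into classes according to their small prime factors and the degrees of their large prime factors. To the class of $D$ we attach a \emph{grid} $X = X_1 \times \dots \times X_r$. Here $X_i$ consists of one fixed marked prime above $P_i$ if $P_i$ is small, and $X_i = \mathcal{X}_{\deg P_i}$ if $P_i$ is large. We call the index $i$ small or large accordingly, and write $\ell$ for the number of large indices.
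\end{mydef}

We give $X$ the product measure. Then $D_x$ is uniformly distributed on the class.

\begin{lemma}
\label{lAnatomy}
$(a)$ The number of inadmissible $D$ of degree $n$ is $O(q^n/N)$.

$(b)$ We have $\sum_{\deg D = n} \lambda^{2\ell(D) - r(D)} \ll q^n n^{-1/64}$.
\end{lemma}

\begin{proof}
$(a)$ Counting factorizations into two monic factors gives $\sum_{\deg D = n} 2^{r(D)} \leq (n + 1)q^n$. So $O(q^n/n^2)$ polynomials have $r(D) > 3\log_2 n$. At most $\sum_{d > N} (q^d/d)^2q^{n - 2d} \ll q^n/N$ polynomials have two large prime factors of the same degree.

$(b)$ We use a standard bound for multiplicative functions, as in \cite[Chapter 0]{HT}. The function $\theta(D) := \lambda^{2\ell(D) - r(D)}$ is multiplicative, with value $\lambda^{-1}$ at small primes and $\lambda$ at large ones. Write $n = \sum_{P \mid D} \deg P$ and $D = PD'$, and use $\sum_{\deg P = d} d \leq q^d$. This gives
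\[
n\sum_{\deg D = n} \theta(D) \leq \frac{q^n}{\lambda}\sum_{\deg D' < n} \frac{\theta(D')}{q^{\deg D'}} \leq \frac{q^n}{\lambda}\exp\Big(\sum_{d \leq N} \frac{1}{\lambda d} + \sum_{N < d \leq n} \frac{\lambda}{d}\Big) \ll q^n n^{\frac{1}{3\lambda} + \frac{2\lambda}{3}}.
\]
The last exponent is $1 - 3/190 < 1 - 1/64$.
\end{proof}

\subsection{Equidistribution of Frobenius elements}
The random marking gives a form of the Chebotarev density theorem in which $f$ need not be a class function and the quotient $\Gamma$ need not be stable under $F$.

\begin{lemma}
\label{lCheb}
Let $B \subset \Fbar$ be finite and non-empty, and let $\Gamma$ be a finite quotient of $\Pi_B$. Let $f \colon \Gamma \to \C$ have mean zero and satisfy $|f| \leq 1$. Then for all $d \geq 1$,
\[
\EE_{x \in \mathcal{X}_d} \, f(g_x) \ll |\Gamma| \, |B| \, q^{-d/2}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, $f(g) = \sum_U \dim U \cdot \tr(\hat{f}(U)U(g))$. Here $U$ runs over the non-trivial irreducible unitary representations of $\Gamma$, and $\hat{f}(U) = \EE_{\delta \in \Gamma} f(\delta)U(\delta)^{-1}$ has operator norm at most $1$. As $\sum_U (\dim U)^2 \leq |\Gamma|$, it suffices to show that each $A := \EE_x U(g_x)$ has operator norm $O(|B|q^{-d/2})$.

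View $U$ as a representation of $\Pi$, and put $U'(\delta) := U(F^d\delta F^{-d})$. For $\delta \in \Pi$, the substitution $(a, \gamma) \mapsto (a, \delta\gamma)$ preserves the measure and replaces $g_x$ by $\delta g_xF^d\delta^{-1}F^{-d}$. Hence $U(\delta)A = AU'(\delta)$. If $U \not\cong U'$, then $A = 0$ by Schur's lemma.

Otherwise $U' = WUW^{-1}$ for a unitary $W$. Since $W$ normalizes the finite group $U(\Pi)$, some power of $W$ centralizes it and is therefore scalar. After rescaling, $W$ has finite order. Now $\Gal(\Omega/\FF_{q^d}(T)) = \Pi \rtimes \widehat{\Z}$, with $F^d$ generating the second factor, so $U(F^d) := W$ extends $U$ continuously to this group. Averaging over $\gamma$ and using Schur's lemma again, we find
\[
A = \EE_a\EE_\gamma \, U(\gamma)U(\phi_a)U(\gamma)^{-1}W^{-1} = \frac{\EE_a \tr U(\phi_a)}{\dim U} \, W^{-1}.
\]
The set of $a$ of degree $d$ has at least $q^d/3$ elements, and it differs from $\FF_{q^d} \setminus B$ in at most $|B| + 2q^{d/2}$ elements. So (F4) gives the required bound.
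\end{proof}

\subsection{Estimates for the R\'edei matrix}
\begin{mydef}
Let $X$ be a grid. A vector $\bu \in \FF_2^r$ is \emph{balanced} if $\big|\sum_{i \text{ large}} (-1)^{u_i}\big| < \ell/3$. An $r \times r$ matrix over $\FF_2$ is \emph{generic} if every non-zero vector in its kernel is balanced.
\end{mydef}

\begin{proposition}
\label{pRedei}
On a grid with $r \leq 2\ell$, we have
\[
\EE \, |\ker R(x)| \ll 1, \qquad \PP(R(x) \textup{ is not generic}) \ll \lambda^{2\ell - r}.
\]
\end{proposition}

\begin{proof}
Let $E$ be the set of unordered pairs $\{i, j\} \subseteq [r]$, $i \neq j$, that contain a large index. Given a non-empty $E' \subseteq E$, choose a large index $h$ lying in one of its pairs and fix all coordinates except $x_h$. By Lemma \ref{lRedei} and \eqref{eLocal},
\[
\prod_{\{i, j\} \in E'} (-1)^{R_{ij}} = \pm\kappa_{D'}(g_h), \qquad D' := \prod_{\{h, j\} \in E'} P_j \neq 1,
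\]
with a sign independent of $x_h$. This has mean $O(nq^{-N/2})$ by Lemma \ref{lCheb}. So each value of $(R_{ij})_{\{i, j\} \in E}$ has probability $2^{-|E|} + O(nq^{-N/2})$. This is at most $2^{1 - |E|}$, because $|E| \ll (\log n)^2$. At the cost of a factor $2$, we may thus treat these entries as independent uniform bits.

Fix $\bu \neq 0$, and form the graph on $[r]$ whose edges are the $\{i, j\} \in E$ with $u_i \neq u_j$. By \eqref{eRedei}, $R\bu$ is uniform on a coset of the span of the indicator vectors of the edges. There are three cases.
\begin{itemize}
\item If $\bu$ is not constant on the large indices, the graph is connected. So $\PP(R\bu = 0) \leq 2^{1 - r}$.
\item If $\bu$ is constant on the large indices but not on $[r]$, some small index is joined to every large one. So $\PP(R\bu = 0) \leq 2^{-\ell}$. There are at most $2^{r - \ell + 1}$ such $\bu$.
\item If $\bu = (1, \dots, 1)$, then $R\bu = (d_i \bmod 2)_i$, which is non-zero because $n$ is odd.
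\end{itemize}
Summing over $\bu$ gives $\EE|\ker R| \ll 1 + 2^{r - 2\ell} \ll 1$. By Hoeffding's inequality, at most $2^{r + 1}\exp(-\ell/18)$ vectors are unbalanced. Summing over these, we see that $R$ fails to be generic with probability $\ll \exp(-\ell/18) + 2^{r - 2\ell}$. This is $O(\lambda^{2\ell - r})$, since $\exp(-1/18) < \lambda$ and $0 \leq 2\ell - r \leq \ell$.
\end{proof}

\section{Repeated Cauchy--Schwarz}
\label{sCS}
\subsection{The box inequality}
The following inequality is standard, see \cite{BNS, Gow}. For a function $f$ of several variables, one of which is $y_j$, put
\[
\partial_jf := f|_{y_j = y_j^0} \cdot \overline{f|_{y_j = y_j^1}},
\]
where $y_j^0$ and $y_j^1$ are independent copies of $y_j$.

\begin{lemma}
\label{lBox}
Let $y_0, \dots, y_k$ be independent random variables. Let $f, p_0, \dots, p_k$ be measurable complex functions of them, bounded by $1$, such that $p_j$ does not depend on $y_j$. Then
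\[
|\EE \, fp_0 \cdots p_k|^{2^k} \leq \EE_{y_1^0, y_1^1, \dots, y_k^0, y_k^1} \big|\EE_{y_0} \, \partial_k \cdots \partial_1f\big|.
\]
\end{lemma}

\begin{proof}
If $|p| \leq 1$ and $p$ does not depend on $y_j$, then Cauchy--Schwarz gives
\[
|\EE \, up|^2 \leq \EE \, |\EE_{y_j}u|^2 = \EE \, \partial_ju
\]
for any bounded $u$. Apply this for $j = 1, \dots, k$ in turn, with $p = \partial_{j - 1} \cdots \partial_1p_j$ at step $j$. As each $\partial_j$ is multiplicative, we arrive at the bound $\EE \, (\partial_k \cdots \partial_1f)(\partial_k \cdots \partial_1p_0)$. The second factor is bounded by $1$ and does not depend on $y_0$.
\end{proof}

\subsection{Exponential sums}
\begin{theorem}
\label{tSum}
Let $X$ be a grid, and let $k \geq 2$ be an integer with $2^k \leq 2n^{1/4}$. Let $R_0$ be an $r \times r$ matrix over $\FF_2$, and let $\bv, \bw \in \Z^r$. Suppose that
\begin{itemize}
\item $w_h$ is odd for some large index $h$, and
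\item there is a set $J$ of $k$ large indices on which $\bw$ is even and $\bv$ takes both parities.
\end{itemize}
Then
\[
\Big|\EE_{x \in X} \, \mathbf{1}_{R(x) = R_0} \, e\big(\bw \cdot M(x)\bv/2^k\big)\Big| \leq \exp(-n^{1/13}).
\]
\end{theorem}

\begin{proof}[Proof that Theorem \ref{tSum} implies Theorem \ref{tMain}]
By Proposition \ref{pVanish}$(a)$ and Lemma \ref{lAnatomy}, it is enough to show on each grid that
\begin{equation}
\label{eGoal}
\PP(D_x \in \mathcal{Z}) \ll \lambda^{2\ell - r}.
\end{equation}
This is trivial if $r > 2\ell$, so assume that $r \leq 2\ell$. Put $m := \lceil \ell/12 \rceil$. Then $2^m \leq 2n^{1/4}$, as $\ell \leq 3\log_2 n$. Call a vector \emph{primitive} if it is non-zero modulo $2$, and define
\[
S_k(x) := \#\{\bv \in (\Z/2^k\Z)^r \text{ primitive} : M(x)\bv \equiv 0 \bmod 2^k\}, \qquad A_k := \EE \, \mathbf{1}_{R(x) \text{ generic}} \, S_k(x).
\]
We claim that
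\begin{equation}
\label{eStep}
A_k \leq 2A_{k - 1} + 1 \qquad (2 \leq k \leq m).
\end{equation}

Write a primitive vector modulo $2^k$ as $\bv + 2^{k - 1}\bu$, with $\bv \in \{0, \dots, 2^{k - 1} - 1\}^r$ primitive and $\bu \in \FF_2^r$. It is counted by $S_k$ exactly when $2^{k - 1} \mid M\bv$ and $R\bu \equiv M\bv/2^{k - 1} \bmod 2$. Since $R$ is symmetric, an equation $R\bu = \xi$ has $\sum_{\bw \in \ker R} (-1)^{\bw \cdot \xi}$ solutions. Representing $\bw$ in $\{0, 1\}^r$, we obtain
\[
S_k = \sum_{\bv} \sum_{\bw \in \ker R} \mathbf{1}_{2^{k - 1} \mid M\bv} \, e(\bw \cdot M\bv/2^k).
\]
Only those $\bv$ whose reduction $\bar{\bv}$ lies in $\ker R$ contribute. The terms $\bw = 0$ and $\bw = \bar{\bv}$ contribute at most $2A_{k - 1}$ to $A_k$.

Split the other terms according to the value $R_0$ of $R(x)$. This leaves at most $2^{r^2 + kr} = \exp(O((\log n)^2))$ triples $(R_0, \bv, \bw)$. In each of them $R_0$ is generic, and $\bar{\bv}$ and $\bw$ are distinct non-zero elements of $\ker R_0$. So $\bar{\bv}$, $\bw$ and $\bar{\bv} + \bw$ are balanced. For every $(a, b) \in \FF_2^2$, the number of large $i$ with $(\bar{v}_i, w_i) = (a, b)$ is therefore
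\[
\frac14\sum_{i \text{ large}} \big(1 + (-1)^{a + v_i}\big)\big(1 + (-1)^{b + w_i}\big) > \frac14\Big(\ell - 3 \cdot \frac{\ell}{3}\Big) = 0.
\]
Also $\bw$ vanishes at more than $\ell/3$ large indices, hence at $k$ or more. So $\bv$ and $\bw$ satisfy the hypotheses of Theorem \ref{tSum}, which involve only parities. By orthogonality,
\[
\mathbf{1}_{2^{k - 1} \mid M\bv} \, e(\bw \cdot M\bv/2^k) = \EE_{\bw' \in \{0, \dots, 2^{k - 1} - 1\}^r} \, e\big((\bw + 2\bw') \cdot M\bv/2^k\big).
\]
Applying Theorem \ref{tSum} to each $\bw + 2\bw'$, we see that every triple contributes at most $\exp(-n^{1/13})$ to $A_k$. This proves \eqref{eStep}.

Proposition \ref{pRedei} gives $A_1 \ll 1$, so $A_m \ll 2^m$ by \eqref{eStep}. If $D_x \in \mathcal{Z}$, then $\ker M(x)$ is a direct summand of $\Z_2^r$ of rank at least $2$, by Proposition \ref{pVanish}$(b)$. In that case $S_m(x) \geq \frac34 \cdot 4^m$. Markov's inequality now gives
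\[
\PP(D_x \in \mathcal{Z} \text{ and } R(x) \text{ is generic}) \ll 2^{-m} \leq 2^{-\ell/12} \leq \lambda^\ell \leq \lambda^{2\ell - r}.
\]
Together with Proposition \ref{pRedei}, this proves \eqref{eGoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSum}]
Relabel the indices so that $J = [k]$ and $v_{k - 1} \not\equiv v_k \bmod 2$. Note that $h \notin J$. Fix the coordinates outside $J \cup \{h\}$, and let $\Sigma$ be the average over the remaining $k + 1$ coordinates, which we call \emph{free}. It suffices to bound $|\Sigma|$.

\paragraph{Step 1: isolating one term.} Put $t_i := \alpha^{d_i}v_i$, which is constant on $X$. By \eqref{eM} and Lemma \ref{lExpand},
\[
e\Big(\frac{\bw \cdot M\bv}{2^k}\Big) = e\Big(\frac{-\bw \cdot \bv}{2^{k + 1}}\Big) \prod_{i \in [r]} \prod_{I \subseteq [r]} e\Big(\frac{w_i\Delta_I(g_i, t_i)}{2^{k + 1}}\Big).
\]
The factor indexed by $(i, I)$ depends only on the coordinates in $I \cup \{i\}$. By Lemma \ref{lExpand}, it equals $1$ if $|I| > k$, and also if $|I| = k$ and $w_i$ is even. So it can depend on all the free coordinates only if $|I| = k$, $I \cup \{i\} = J \cup \{h\}$ and $w_i$ is odd. This forces $(i, I) = (h, J)$. In the sum defining $\Delta_J(g_h, t_h)$, every term except $\rho_J(g_h)(t_h)$ omits a free coordinate.

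By Lemma \ref{lRedei}, the function $\mathbf{1}_{R(x) = R_0}$ is either zero or a product of functions of two coordinates each. These also omit a free coordinate, because $k + 1 \geq 3$. Hence
\[
\Sigma = \EE \, e\Big(\frac{w_h \, \rho_J(g_h)(t_h)}{2^{k + 1}}\Big) \prod_{j \in J \cup \{h\}} p_j,
\]
where $|p_j| \leq 1$ and $p_j$ does not depend on $x_j$.

\paragraph{Step 2: Cauchy--Schwarz.} Take independent copies $x_j^0, x_j^1$ of $x_j$ for $j \in J$. For $\omega \in \{0, 1\}^k$, let $\rho^\omega$ be the homomorphism $\rho_J$ formed with $x_1^{\omega_1}, \dots, x_k^{\omega_k}$. Lemma \ref{lBox} gives
\begin{equation}
\label{eAfterCS}
|\Sigma|^{2^k} \leq \EE_{x^0, x^1} \big|\EE_{x_h} f(g_h)\big|, \qquad f(g) := e\Big(\frac{w_h}{2^{k + 1}}\sum_\omega (-1)^{\omega_1 + \dots + \omega_k}\rho^\omega(g)(t_h)\Big).
\end{equation}
The group $\mathcal{A}$ acts on $\Z/2^{k + 1}\Z$ through a quotient of order $2^{k + 1}$. So $f$ factors through a quotient $\Gamma$ of $\Pi_B$ with $|\Gamma| \leq 2^{(k + 1)2^k}$. Here $B$ is the set of roots of the primes below the $x_j^0$ and $x_j^1$, so that $|B| \leq 2n$.

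\paragraph{Step 3: the function $f$ has mean zero.} The degrees $d_j$ with $j \in J$ are distinct and exceed $N$. So the $2k$ primes below the $x_j^0$ and $x_j^1$ are distinct, except with probability at most $\sum_{j \in J} 3d_jq^{-d_j} \leq 3nq^{-N}$. Suppose that they are distinct. Write $s_j := \sigma_{x_j^0}$ and $[g, g'] := gg'g^{-1}g'^{-1}$, and put
\[
z := [s_1, [s_2, \dots, [s_{k - 1}, s_k] \dots]] \in \Pi.
\]
If $\omega_j = 1$, then $\rho^\omega(s_j) = 1$. Hence $\rho^\omega(z) = 1$ for all $\omega \neq 0$.

For $\omega = 0$ we have $\rho^0(s_j) = \tau_{v_j}$. The commutator $[\tau_c, \tau_{c'}]$ is translation by $4(c - c')$, and the commutator of a reflection with translation by $b$ is translation by $-2b$. So $\rho^0(z)$ is translation by $(-2)^k(v_{k - 1} - v_k)$, which is an odd multiple of $2^k$. Since $w_h$ is odd, we conclude that
\[
f(zg) = -f(g) \qquad \text{for all } g \in \Pi.
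\]
In particular $f$ has mean zero on $\Gamma$.

\paragraph{Step 4: conclusion.} As $d_h > N$, Lemma \ref{lCheb} and \eqref{eAfterCS} yield $|\Sigma|^{2^k} \ll 2^{(k + 1)2^k}nq^{-N/2}$. Taking roots and using $2^k \leq 2n^{1/4}$, we get
\[
|\Sigma| \ll 2^k n \, q^{-N/2^{k + 1}} \ll n^{5/4}q^{-n^{1/12}/4}.
\]
So $|\Sigma| \leq \exp(-n^{1/13})$ once $n$ exceeds an absolute constant.
\end{proof}

\end{document}
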